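\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Counting log del Pezzo surfaces of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study log del Pezzo surfaces of Picard number $1$ and arbitrary Gorenstein index $\ell$, with or without torus action. They form $\ell^{1+o(1)}$ equisingular deformation classes, and all but $O(\ell^{3/4+\eps})$ of these belong to three explicit series. The number of classes of index at most $L$ is $cL^2+O(L^{1+\eps})$. Toric surfaces, non-toric $\CC^*$-surfaces and surfaces without torus action each make up a positive proportion.
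\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Log del Pezzo surfaces of a fixed Gorenstein index $\ell$ form finitely many families. Complete lists are known for $\ell\leq 3$ (\cite{AN}, \cite{Nak}, \cite{FY}). For $\CC^*$-surfaces of Picard number $1$, S\"uss \cite{Su} bounded the combinatorial data in terms of $\ell$ and enumerated the surfaces with $\ell\leq3$. H\"attig, Hafner, Hausen and Springer \cite{HHHS} reached $\ell\leq 200$ by computer and found $117\,065$ toric surfaces and $154\,138$ non-toric families. B\"auerle \cite{Ba} extended the toric list to $\ell\leq 1000$.

There are also classifications in Picard number $1$ which disregard the index, due to Keel and McKernan \cite{KeM}, Lacini \cite{La}, and Palka and Pe{\l}ka \cite{PP}. They consist of infinite series. The index is a denominator and may drop by cancellation, so the number of members of a given index cannot be read off from them. To our knowledge its order of growth has not been determined, even in the toric case.

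In this paper we treat all indices at once and drop the assumption of a torus action. We describe three series, namely the toric surfaces and two series with dihedral singularities, and compute their indices. They contain at least $\ell-1$ deformation classes of index $\ell$, and only $O(\ell^{3/4+\eps})$ classes lie outside. The remaining classes are bounded in number, but not listed. We deduce that there are
$$c_iL^2+O(L^{1+\eps}),\qquad c_i>0,$$
classes of index at most $L$ for which the largest acting torus has dimension $i=0,1,2$. The precise statement is theorem~\ref{thm:main}.

The geometric part uses the hunt step of \cite{KeM} and toric models as in \cite{GHK}. We do not claim that the surfaces themselves are new: our two non-toric series have height at most $2$, so they are covered by \cite{PP}. The way of counting by divisors is borrowed from work on unit fractions, cf.~\cite{ET}.

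We proceed as follows. Section~\ref{sec:curves} collects facts on curves in log terminal surfaces. In section~\ref{sec:dihedral} we construct the two non-toric series. Section~\ref{sec:rank-one} reduces an arbitrary surface of Picard number $1$ to four cases. These are counted in section~\ref{sec:counting}.

\section{Curves on log terminal surfaces}
\label{sec:curves}
All surfaces are rational and projective over $\CC$ and have quotient singularities. By $X$ we always denote a log del Pezzo surface of Picard number $1$, by $\tilde X$ its minimal resolution and by $\ell$ its Gorenstein index. We write $a(E)$ for the log discrepancy of a divisor $E$ over $X$. Since the singularities are rational, $\ell$ is the least common denominator of these numbers. Curves and their strict transforms usually share one letter.

\begin{defn}
Two surfaces are \emph{deformations} of each other if their minimal resolutions, together with the exceptional divisors, are fibres of a smooth projective family with a relative simple normal crossing divisor over a connected base. The equivalence classes generated by this relation are simply called \emph{classes}.

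A set of surfaces is \emph{thin} if, for every $\eps>0$, it meets $O(\ell^{3/4+\eps})$ classes of index $\ell$ and $O(L^{1+\eps})$ classes of index at most $L$.
\end{defn}

The word \emph{few} means $O(\ell^\eps)$, or $O(L^\eps)$ if only $\ell\leq L$ is given. A positive integer of polynomial size has few divisors. All implied constants may depend on $\eps$.

Let $A$ be a reduced curve on a surface $S$ such that $(S,A)$ is log canonical. By \cite[Thm.~4.15]{KM} the total transform of $A$ on the minimal resolution has one of three shapes over a point $P\in A$.
\begin{description}
\item[plt point] A chain starting with $A$. The germ is $(\CC^2,\{x=0\})/\mu_m$, and $m\geq1$ is called the \emph{order} of $P$.
\item[node] A chain joining two branches of $A$. The germ is $(\CC^2,\{xy=0\})/\mu_m$.
\item[fork] A chain from $A$ to a curve $G$, with two more $(-2)$-curves attached to $G$.
\end{description}
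In the adjunction formula for $(K_S+A)\cdot A$ these points contribute $1-\frac1m$, $1$ for each branch, and $1$, respectively. If all points are plt, the list of orders is the \emph{type} of $A$; entries $1$ may be added or omitted. In the first two cases the germ is toric, and we call its toric divisors \emph{monomial}. Extracting a monomial divisor lowers the self-intersection of a smooth branch. Every positive rational number is the drop for exactly one ray of the cone.

A toric point with primitive generators $v,v'$ has as its index the quotient of $|\det(v,v')|$ by the lattice length of $v-v'$. Let $T\to X$ extract a single curve $E$, such that $(T,E)$ is plt of type $(m_1,\ldots,m_r)$. Then
\begin{equation}\label{eq:disc}
a(E)=\frac{\chi}{-E^2},\qquad \chi=2-\sum_i\Bigl(1-\frac1{m_i}\Bigr)>0 .
\end{equation}
Hence $E$ has at most two singular points, or its type is $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. From $\ell a(E)\in\ZZ$ we get the following.

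\begin{rem}\label{rem:few}
If the $m_i$ are bounded, then $E^2$ takes few values for given $\ell$. For type $(2,2,m)$ we have $E^2=-k/m$ with $k\mid\ell$.
\end{rem}

A \emph{cycle} on $S$ is a reduced cycle $D$ of rational curves, possibly a single nodal curve, with $(S,D)$ log canonical and $K_S+D\equiv0$. Then $K_S+D\sim 0$, because $h^0(K_S+D)=h^1(\mathcal O_D)=1$. We use four known results.
\begin{itemize}
\item[(A)] For fixed $\eta>0$ the log del Pezzo surfaces with all log discrepancies $\geq\eta$, called $\eta$-lc, form a bounded family \cite{Al}.
\item[(B)] There is an $\eta>0$ with the following properties for reduced curves $A,E$ and $b>1-\eta$. If $(S,A+bE)$ is log canonical, so is $(S,A+E)$. If $E\neq0$, $(S,bE)$ is log canonical and $K_S+bE\equiv 0$, then $b=1$ \cite[Thms.~1.1, 1.5]{HMX}.
\item[(C)] A cycle has at most $\rho(S)+2$ components. In case of equality it is the boundary of a toric structure on $S$ \cite[Thm.~1.2]{BMSZ}.
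\item[(D)] Let $A\cong\PP^1$ contain at most two singular points of $S$, let $(S,A)$ be plt and $-(K_S+A)$ nef and big. Then $A$ is a component of a cycle. This is the extension of $1$-complements from $A$, see \cite[Prop.~4.4.1]{Pr}.
\end{itemize}
We fix $\eta<1/180$ as in (B).

\subsection{Feathers}
Let $F$ be a component of a normal crossing curve. Blow up a point of $F$ lying on no other component, and then $n-1$ times the intersection of $F$ with the newest curve. Adapting a term from \cite{FKZ}, we call the last curve a \emph{feather of length $n$ on $F$}. The other $n-1$ curves will always be contracted to an $A_{n-1}$-point. Consider a divisor centred on a reduced normal crossing boundary. It has log discrepancy $0$ if and only if it is a component or is reached by blowing up double points. It has log discrepancy $1$ if and only if it is a feather on such a divisor.

On a toric surface, a feather on the ray $u$ lowers the self-intersection of the corresponding curve by $n$. So the new boundary chain has the same self-intersections as the toric chain in which the rays on one side of $u$ are sheared by
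\begin{equation}\label{eq:shear}
w\longmapsto w+n\,|\det(u,w)|\,u .
\end{equation}
We only apply this to rays $w$ at an angle less than $\pi$ from $u$.

\begin{lem}\label{lem:graph}
Take one of the three configurations above, with arbitrary self-intersections. Blow up a point over $P$ and then repeatedly a point of the newest curve. Let $R$ be the last curve. Assume that, after deleting $R$, the connected component of each branch of $A$ has the shape of a plt point.
\begin{enumerate}
\item For a node or a fork all centres are double points.
\item For a plt point either the total transform is a chain (\emph{chain type}), or $R$ is a feather on an inner curve of a chain (\emph{feather type}).
\end{enumerate}
\end{lem}
\begin{proof}
If in (1) some centre is not a double point, then $R$ lies on a new twig. Deleting $R$ then leaves $A$ connected to its other branch or to a curve with three neighbours.

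In (2) we keep a chain as long as we blow up double points or points of the last curve. Any other blow-up gives an inner curve $F$ a third neighbour, and $R$ lies on this twig. By assumption $R$ meets $F$, so all later centres lie on $F$.
\end{proof}

\begin{rem}\label{rem:move}
Centres which are not double points vary in connected families. Moving them does not change the class of the resulting surface. Except for the first centre of a feather, they lie on the last curve of the chain. So we may move them to make the chain monomial. If $\CC^*$ acts preserving $A$ and $P$, we may also move them to fixed points.
\end{rem}

\begin{lem}\label{lem:sections}
Let $S$ have Picard number $2$ and a $\PP^1$-fibration with sections $A,G$.
\begin{enumerate}
\item If $A\cap G=\emptyset$, then $\CC^*$ acts on $S$ and fixes $A$ and $G$ pointwise.
\item Let $D\geq A+G$ be reduced, with $(S,D)$ log canonical and $K_S+D\equiv0$. Then the fibre $R$ through a point $Q\in A\cap G$ is a feather on a monomial divisor $F$ at $Q$. Replacing $R$ by $F$ separates the sections in this fibre.
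\end{enumerate}
\end{lem}
\begin{proof}
All fibres are irreducible. For (1) let $x$ be a coordinate on the generic fibre with divisor $A-G$. Let $t$ be a local parameter on the base and $R$ the fibre over $t=0$. Some $x^it^j$ with $i>0$ has order zero along $R$. It is not constant on $R$, since it has a zero at $A$ and a pole at $G$. Hence $R$ is a monomial valuation in $x,t$, and scaling $x$ acts on $S$.

For (2) note that $Q$ is a node of $D$, so $R\not\subset D$. On a toric resolution of $Q$ separating the sections, the fibre is a normal crossing tree. So $R$ meets the exceptional chain once, in a point of a single curve $F$ and away from the sections. Extract $F$ and contract $R$. By adjunction the image of $R$ is a smooth point. As $R$ has log discrepancy $1$, it is a feather.
\end{proof}

A \emph{toric model} of a surface with a cycle $D$ is a presentation of the following kind: attach feathers to the boundary of a smooth toric surface, and contract all boundary curves except those of $D$.

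\begin{lem}\label{lem:cycle}
If $X$ has a cycle with three components, it is toric. If it has a cycle with two components, it has a toric model with one feather, and hence a $\CC^*$-action.
\end{lem}
\begin{proof}
The first claim is (C). Let $D=A+G$. At one node extract the monomial divisor $F$ which makes $A^2=0$. As $K\cdot A<0$, the curve $A$ becomes a fibre of a $\PP^1$-fibration. Both $F$ and $G$ meet $A$, so they are sections. They meet in one point. Lemma~\ref{lem:sections}(2) yields a surface of Picard number $2$ with a cycle of four components, which is toric. The subtorus given by the ray of the feather acts on $X$.
\end{proof}

\section{Dihedral surfaces}
\label{sec:dihedral}
Let $W$ be the quotient of $\PP^1\times\PP^1$ by $(x,s)\mapsto(x^{-1},-s)$. A primitive vector $v=(q,p)$ with $q\geq0$ defines a \emph{boundary divisor} $B_v$ over $W$. It is the image of the toric divisor along which $x,s$ have orders $q,p$. On $W$ we see the chain
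$$G_0=B_{(0,1)},\qquad F=B_{(1,0)},\qquad G_\infty=B_{(0,-1)} .$$
These curves have square zero, and $K_W+G_0+F+G_\infty\equiv0$. Each of $G_0,G_\infty$ contains two $A_1$-points. Scaling $s$ is a $\CC^*$-action fixing $G_0$ and $G_\infty$ pointwise. Its multidivisor in the sense of \cite{Su} is $\{0\}\otimes P_0+\{\frac12\}\otimes P_1+\{-\frac12\}\otimes P_2$.

After extracting $B_{(q,p)}$ with $q>0$, the curve $G_0$ has type $(2,2,q)$ and square $-p/q$, provided no boundary curve remains between them. For $p>0$ it contracts to a quotient singularity $\DD_{q,p}$, which is a fork of $B_{(q,p)}$. The divisors $B_{(i,j)}$ over this point have log discrepancy $j/p$, and the two $(-2)$-curves have $(p+1)/2p$. Hence its index is
$$p^*:=\begin{cases}p&p\text{ odd,}\\ 2p&p\text{ even.}\end{cases}$$
For $q\geq2$ the point is not cyclic, and its graph determines $q$ and $p$.

\subsection{Two series}
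We first modify fibres of the fibration $t=s^2$ on $W$, for which $F$ is a bisection. For $p>0$ we give the divisors $B_{(q,\pm p)}$ over $t=0,\infty$ the \emph{slope} $q/p$. We need one more kind of divisor over these points. Start with the $(-2)$-curve over an $A_1$-point of $G_0$ or $G_\infty$, and blow up $j\geq0$ times the intersection of that $G_i$ with the newest curve. The resulting divisor gets the slope $-2/(2j+1)$. All these divisors are $\CC^*$-invariant.

Replacing a fibre by such a divisor lowers $F^2$ by the slope, and creates a point on $F$ whose order is the denominator of the slope. For $B_v$ this is a toric computation. In the other case the chain next to $F$ has self-intersections $-1-j,\,-2$.

\begin{defn}
Let $b_0=q_0/p_0$ and $b_\infty=q_\infty/p_\infty$ be slopes and $b=r/m\in[0,\frac12]$, all in lowest terms. Replace the fibres over $0$ and $\infty$ by divisors of these slopes. Replace the fibre over $1$ by the monomial divisor with orders $r,m$ on $x,s-1$. We call the result $T(b_0,b_\infty,b)$, suppressing the choice of an $A_1$-point for a negative slope. Here $F$ has type $(p_0,p_\infty,m,m)$, and
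$$F^2=-e,\qquad e:=b_0+b_\infty,$$
since the contributions at $s=\pm1$ cancel. If $e>0$ and $\chi>0$, we contract $F$ and obtain $X(b_0,b_\infty,b)$. The \emph{dihedral series} consists of these surfaces with $q_0,q_\infty\geq2$, taken up to exchanging $b_0$ and $b_\infty$.
\end{defn}

\begin{defn}
Let $v=(q,p)$ and $u=(u_1,-u_2)$ be primitive, with $q\geq0$ and $p,u_1,u_2>0$, and let $n\geq1$. Put
$$\delta=qu_2+pu_1,\qquad q'=q+n\delta u_1,\qquad p'=n\delta u_2-p,$$
and assume $p'>0$. Extract $B_u$ and $B_v$, attach a feather of length $n$ to $B_u$, and contract all boundary divisors except $B_v$. We call the result $Y(v,u,n)$. The \emph{feathered series} consists of these surfaces with $q\geq2$.
\end{defn}

By \eqref{eq:shear} the singularities of $Y(v,u,n)$ are $\DD_{q,p}$ (two $A_1$-points if $q=0$), $\DD_{q',p'}$ and $A_{n-1}$. The conditions $p,p'>0$ just say that the curves can be contracted. So, up to $s\mapsto s^{-1}$, we get every surface obtained by attaching one feather to some $B_u\neq G_0,G_\infty$ and contracting all boundary divisors but one.

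Both constructions give surfaces of Picard number $1$. They are del Pezzo: in the first, $K$ has degree $-2a(F)$ on the image of a fibre, and in the second $K+B_v\equiv0$.

\begin{prop}\label{prop:index}
The members of the two series have the following indices.
\begin{center}
\begin{tabular}{lll}
\toprule
 & parameters & index\\
\midrule
\textup{(D1)} & $m=1$ & $\lcm\Bigl(p_0^*,\,p_\infty^*,\,\dfrac{q_0p_\infty+q_\infty p_0}{\gcd(p_0+p_\infty,q_0-q_\infty)}\Bigr)$\\[3mm]
\textup{(D2)} & $m\geq2$, $p_0=p_\infty=1$ & $em^2/\gcd(2m,em+2r)$\\
\textup{(D3)} & $m=2$, $p_0\geq2$, $p_\infty=1$ & $(p_0^2e)^*$\\
\textup{(D4)} & $m=3$, $p_0=2$, $p_\infty=1$ & $72e$\\
\textup{(F)} & $Y(v,u,n)$ & $\lcm(p,p')^*$\\
\bottomrule
\end{tabular}
\end{center}
These surfaces and the toric ones lie in pairwise different classes.
\end{prop}
\begin{proof}
The condition $\chi>0$ leaves the cases (D1)--(D4). The singular points are $\DD_{q_0,p_0}$, $\DD_{q_\infty,p_\infty}$ and the image of $F$. In (D1) the last one is toric with generators $(q_0,p_0)$, $(q_\infty,-p_\infty)$. In (D2) it is toric with generators $(m,r+em)$, $(-m,-r)$. In (D3) it is $\DD_{p_0,k}$, where $k=p_0e$ is prime to $p_0$. In (D4) the number $k=2e$ is odd and $a(F)=1/3k$. The curves on the three branches have log discrepancies $\frac{1+3k}{6k}$; $\frac{1+3k}{9k}$; $\frac{2+3k}{9k},\frac{1+6k}{9k}$. So this point has index $9k$. The table follows.

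The resolution graphs are invariants of a class. Cases (D3) and (D4) have three non-cyclic points, and these determine the parameters; in (D3) note that $1<p_0<k$. The other cases have exactly two non-cyclic points, say $\DD_{q,p}$ and $\DD_{q',p'}$. Put $\Delta=qp'+q'p$. The third point has order $m^2\Delta$ in (D1) and (D2), and order $n=\Delta/\delta^2<\Delta$ in (F). This identifies the case, and $m$ or $n,\delta$. In (F) we recover $v$ from $q<q'$, and then $u$. In (D2) the ray of $F$ is spanned by the sum of the two generators, so the cone determines $b$.

Toric surfaces have only cyclic points. Let $D$ be a Weil divisor of non-negative degree and $f:\tilde X\to X$ the resolution. Kawamata--Viehweg vanishing gives
$$h^0(X,D)=\chi\bigl(\tilde X,K_{\tilde X}+\lceil f^*(D-K_X)\rceil\bigr).$$
A deformation preserves the lattice $\Pic\tilde X$ with its canonical and exceptional classes. Hence it preserves the class group of $X$ and the Hilbert series of the Cox ring. For toric $X$ this series determines the degrees of the three variables, and thus the fan.
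\end{proof}

\subsection{Recognising dihedral surfaces}

\begin{lem}\label{lem:bisection}
Let $S$ have Picard number $2$ and a $\PP^1$-fibration. Let $F\cong\PP^1$ be a bisection containing at most three singular points, with $(S,F)$ plt. Then $(S,F)\cong(T(b_0,b_\infty,b),F)$ for suitable parameters. If $S_0$ is the reduced fibre over $0$ and $(S,F+S_0)$ is log canonical, then $S_0$ is a boundary divisor.
\end{lem}
\begin{proof}
Choose $t$ on the base and $y$ on the generic fibre with $F=\{y^2=t\}$. Putting $s^2=t$ and $x=(y+s)/(y-s)$ identifies the generic fibre with that of $W$.

Fix a point of the base with local parameter $\tau$. Let $a_0$ be the log discrepancy on $W$ with respect to the sum of $F$ and the reduced fibre. Both this log canonical divisor and $K_S+F$ are numerically trivial over the base. So there is a $\lambda$ with
$$a(w;S,F)=a_0(w)+\lambda\, w(\tau)$$
for all divisors $w$ over the point. Some $w$ has $a_0(w)=0$, so plt gives $\lambda>0$. Hence the fibre $R$ of $S$ has $a_0(R)=1-\lambda R(\tau)<1$. If $(S,F+R)$ is log canonical, then even $\lambda R(\tau)\geq1$, and $a_0(R)=0$.

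Over $t=s_0^2\neq0,\infty$ this forces $R$ to be monomial in $x$ and $s-s_0$. Multiplying $x$ by powers of $(s-s_0)/(s+s_0)$ changes the ratio of the two orders by arbitrary integers. A non-integral ratio produces two singular points on $F$, so it occurs at most once. We make all other ratios zero. Rescaling $s$ and choosing the sign of $s_0$, we move the remaining one to $t=1$ and into $[0,\frac12]$.

Over $t=0$ the boundary on the minimal resolution of $W$ is $F+G_0+\frac12L_1+\frac12L_2$, where the $L_i$ are the $(-2)$-curves. The divisors with $a_0<1$ are exactly those to which we gave a slope. The same holds over $\infty$.
\end{proof}

\begin{lem}\label{lem:cone}
Let $A\cong\PP^1$ be a curve with $(X,A)$ log canonical, and let $P\in A$ be a plt point, possibly smooth.
\begin{enumerate}
\item If the only singular point on $A\setminus P$ is a fork, then $X$ has a $\CC^*$-action preserving $A$.
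\item If the singular points on $A\setminus P$ are two points of order $2$, then $X=X(0,b_\infty,0)$ with $A=G_0$, and $P$ is the image of $F$. In particular $\CC^*$ fixes $A$ pointwise, and $X\setminus A$ has only one singular point.
\end{enumerate}
\end{lem}
\begin{proof}
Extract the monomial divisor $F$ at $P$ which makes $A^2=0$. Adjunction gives $(K+A+F)\cdot A=0$. So $A$ is a fibre of a $\PP^1$-fibration, and $F$ is a bisection, ramified at $A\cap F$. It contains at most one singular point outside $A$. By lemma~\ref{lem:bisection} we get $X=X(b_0,b_\infty,0)$ with $A=B_{(q_0,p_0)}$. This curve contains a fork unless $q_0=0$.
\end{proof}

\section{Surfaces of Picard number one}
\label{sec:rank-one}
We recall the first hunt step of \cite{KeM}. Let $E$ be an exceptional curve of $\tilde X$, put $a=a(E)\leq 1$, and let $T\to X$ extract $E$. The divisor $K_T+(1-a)E$ is the pull back of $K_X$. Hence the second extremal ray of $T$ is spanned by a curve $R$ with $E\cdot R>0$ and $K_T\cdot R<0$. It defines either a $\PP^1$-fibration or a birational contraction $T\to X_1$.

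In the second case $(X_1,(1-a)E)$ is log terminal and $-(K_{X_1}+(1-a)E)$ is ample. In particular $X_1$ is again log del Pezzo of Picard number $1$. The only $(-1)$-curve contracted by $\tilde X\to\tilde X_1$ is $R$. So this morphism is a sequence of blow-ups as in lemma~\ref{lem:graph}.

If $X$ is not $\eta$-lc, we can choose $E$ such that $a<\eta$ and $(T,E)$ is plt. Over a cyclic point any curve gives a plt pair. Over a non-cyclic point we take the central curve. Indeed, on a branch of order $m$ all log discrepancies are at least $1/m$. If $m>5$, the point has the graph of some $\DD_{q,p}$, where the minimum is attained at the centre.

\begin{lem}\label{lem:exceptional}
Let $A$ be an irreducible curve such that $(X,A)$ is plt with all orders at most $6$ and $-(K_X+A)$ is nef. Then $X$ is $\eta$-lc, or a $\CC^*$-action fixes $A$ pointwise.
\end{lem}
\begin{proof}
Assume that $X$ is not $\eta$-lc and choose $E$ as above. It is disjoint from $A$. Both curves meet $R$, and $(K_T+A+(1-a)E)\cdot R\leq0$. If $R$ is a fibre, then $A$ and $E$ are sections and lemma~\ref{lem:sections}(1) applies.

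Otherwise $(X_1,A+E)$ is log canonical by (B). So $R$ is contracted to a node, and it is monomial by lemma~\ref{lem:graph}. Let $\alpha\leq6$ and $\beta$ be the orders of the points $A\cap R$ and $E\cap R$. From $(K_T+A+E+R)\cdot R=0$ we get
$$0\geq -R^2-aE\cdot R\geq \frac1{\alpha\beta}-\frac a\beta .$$
This contradicts $a<\eta$.
\end{proof}

\begin{thm}\label{thm:structure}
Outside a thin set, the class of $X$ contains a surface which
\begin{itemize}
\item[(a)] admits a $\CC^*$-action, or
\item[(b)] carries a cycle, or
\item[(c)] is some $X(b_0,b_\infty,b)$, or
\item[(d)] is some $Y(v,u,n)$.
\end{itemize}
\end{thm}

The proof takes up the rest of this section. By (A) we may assume that $X$ is not $\eta$-lc. We choose $E$ with $a<\eta$ and $(T,E)$ plt. Note that a cycle on $T$ containing $E$ maps to a cycle on $X$. In the feather type of lemma~\ref{lem:graph}, the chain remaining next to $E$ has at least two curves, so its order is at least $3$.

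\subsection*{The fibration case}
The degree of $(1-a)E$ on a fibre is less than $2$. So $E$ is a section or a bisection. A bisection gives (c) by lemma~\ref{lem:bisection}. For a section $-(K_T+E)$ is ample. If $E$ has at most two singular points, (D) gives (b).

So let $E$ have three singular points. Every reducible fibre of $\tilde X$ has a unique $(-1)$-curve, and this curve is multiple. Hence the component $C$ meeting $E$ is exceptional, and there are exactly three reducible fibres. We contract each of them onto $C$ and reach a Hirzebruch surface. Then lemma~\ref{lem:graph}(2) applies to the chains $E+C$.

If $E$ has type $(2,2,m)$, the two fibres of order $2$ have chain type. We move the centres to fixed points of the fibrewise $\CC^*$-action. If the third fibre has chain type, we get (a). Otherwise we have a modification of $W$ in its boundary with one feather attached, and we get (d). For the three remaining types there are finitely many patterns of blow-ups. The class is determined by the pattern and $E^2$, so there are few classes by remark~\ref{rem:few}.

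\subsection*{The birational case}
Let $A\subset X_1$ be the image of $E$ and $P\in A$ the image of $R$. By (B) the pair $(X_1,A)$ is log canonical and $-(K_{X_1}+A)$ is nef. It is plt outside $P$.

\subsubsection*{Case 1: $P$ is a node}
By adjunction $A$ is a cycle. By lemma~\ref{lem:graph} the divisor $R$ is monomial. So $E+R$ is a cycle and we get (b).

\subsubsection*{Case 2: $P$ is a fork}
Here $R$ is reached by blowing up double points. If $A$ has at most one further singular point, then $R$ is invariant under the action of lemma~\ref{lem:cone}(1), and we get (a).

Otherwise adjunction shows that $A$ has two further points, both of order $2$, and that $K_{X_1}+A\equiv0$. Let $S\to X_1$ extract the curve $G$ of the fork. Then $K_S+A+G\equiv0$, and both $A$ and $G$ have type $(2,2,\alpha)$ for some $\alpha$. On $S$ we have $A^2\in\frac1\alpha\ZZ$ and $K_S\cdot A=-\frac1\alpha-A^2$. The second extremal ray of $S$ is $K_S$-negative, so $A^2\geq0$. Since $E^2<0$ on $T$, the divisor $R$ lies strictly between $A$ and $G$ in the chain.

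If $A^2=0$, then $A$ is a fibre and $G$ is a bisection. Replacing this fibre by $R$ gives the extraction of $G$ from $X$. It is plt, so we get (c).

Let $A^2>0$. A birational contraction of the second ray would preserve the adjunction coefficients on $A$ and $G$. On its image $A$ would have type $(2,2,m)$, and two singular points would lie on $G\setminus A$. This contradicts lemma~\ref{lem:cone}(2). So the ray defines a fibration, with sections $A$ and $G$. By lemma~\ref{lem:sections} the fibre through $A\cap G$ is a feather on a fibre of a $\CC^*$-surface. This surface has two other multiple fibres, both double. So it is $W$ with $F$ replaced by some $B_u$. As $R$ is a boundary divisor, we get (d).

\subsubsection*{Case 3: $P$ is a plt point}
Let $c$ be the order of the point of $E$ over $P$.
\begin{enumerate}
\item[3a)] \emph{Both $A$ and $E$ have at most two singular points.} If $a(R;X_1,A)\geq1$, then $-(K_T+E)$ is nef and big, and (D) applies to $T$. Otherwise we apply (D) to $X_1$. With respect to the resulting cycle $R$ has log discrepancy $0$, so the cycle lifts to $T$. In both cases we get (b).

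\item[3b)] \emph{Feather type, but not 3a).} Then $c\geq3$, and $E$ has two more singular points. If both have order $2$, lemma~\ref{lem:cone}(2) and remark~\ref{rem:move} give (d). Otherwise $c\leq5$. The chain at this point then has at most four curves, so at most four centres lie on $A$. Since $A^2>0$ on $X_1$, its strict transform on $\tilde X_1$ has square at least $-2$. Hence $E^2\geq-6$. With $\chi\geq1/30$ we obtain $a\geq1/180$, a contradiction.

\item[3c)] \emph{Chain type, and a $\CC^*$-action on $X_1$ fixes $A$ pointwise.} Remark~\ref{rem:move} gives (a). By lemma~\ref{lem:cone}(2) this covers all $A$ of type $(2,2,m)$ with $m\geq1$.

\item[3d)] \emph{Chain type, not 3c), and $A$ has at least three singular points.} By adjunction the orders on $A$ are at most $6$, and $c\leq5$ by \eqref{eq:disc}. By lemma~\ref{lem:exceptional} the surface $X_1$ is $\eta$-lc. As $-K_{X_1}\cdot A\leq K_{X_1}^2$, the pairs $(X_1,A)$ are bounded. The pattern of $R$ is determined by $P$ and $A^2-E^2$. By remark~\ref{rem:few} we get few classes.

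\item[3e)] \emph{The remaining case.} Here $R$ has chain type, $A$ has type $(m_1,m_2)\neq(2,2)$ with $m_i\geq2$, the point $P$ is smooth, and $c\geq2$.
\end{enumerate}

In case 3e), by (D) and lemma~\ref{lem:cycle}, $X_1$ has a toric model with one feather, of length $n$ on a ray $u$. Let $(0,1)$ be the ray of $A$ and $v$ that of the other component of the cycle. The curves between consecutive ones of these three rays are contracted, so all three angles are less than $\pi$. We may write $v=(m_1,*)$ and $u=(-u_1,*)$ with $u_1>0$. Put $\delta=|\det(u,v)|$. By \eqref{eq:shear} we have $v+n\delta u=(-m_2,*)$, so
$$m_1+m_2=n\delta u_1,\qquad A^2=\frac{n\delta^2}{m_1m_2}.$$
For given $m_1,m_2,n,\delta$ there are at most $\min(m_1,m_2)\leq3$ such configurations. If $m_1,m_2\leq5$, we conclude as in 3d).

Otherwise $\{m_1,m_2\}=\{2,m\}$ and $c=2$. So $R$ comes from a blow-up with weights $(w,2)$, where $w$ is odd, and $E^2=A^2-w/2$. The second toric point on $R$ has index $w$, so $w\mid\ell$. Moreover $E^2=-k/m$ with $k\mid \ell$. From $2k=wm-n\delta^2$ and $n\delta\mid m+2$ we get $n\delta\mid 2(k+w)$. So there are few choices of $k,w,n,\delta$, and they determine $m$. This proves theorem~\ref{thm:structure}. \qed

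\section{Counting by the index}
\label{sec:counting}

\begin{lem}\label{lem:small}
The surfaces $Y(v,u,n)$ with $q\leq1$ form a thin set. So do the surfaces $X(b_0,b_\infty,b)$ outside the dihedral series which have $m\geq2$ or $b_0,b_\infty>0$.
\end{lem}
\begin{proof}
For $Y(v,u,n)$ we have $p,p'\mid\ell$ and $n\delta u_2=p+p'$. Together with $q$ these numbers determine $u_1$, so there are few surfaces.

For $m=1$ and positive slopes the formula (D1) still holds. It leaves few values of $p_0,p_\infty,e$, and one numerator is $1$. If $m\geq2$ and $p_0=p_\infty=1$, the image of $F$ gives $em^2\mid 4\ell$. One slope is $-2$, $0$ or $1$, so each pair $(e,m)$ gives $O(m)$ surfaces. In total these are $O(\ell^{1/2+\eps})$ of index $\ell$ and $O(L\log L)$ up to $L$.

In the other cases let $p_0\geq2$. Then $k=p_0e$ divides $\ell$ by \eqref{eq:disc}. If $b_0=-2/p_0$, then $p_0b_\infty=k+2$. If $b_0>0$, then $p_0\mid\ell$, and $q_0=1$ or $b_\infty\in\{-2,0,1\}$. In each case there are few surfaces.
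\end{proof}

The next observation is used in the two harder cases.

\begin{lem}\label{lem:thin}
Assume that every surface in a set has been assigned a numerical datum, which includes $\ell$ and a divisor $\gamma$ of $\ell$. Assume that each datum belongs to at most $\gamma$ surfaces. If for each $\gamma$ there are $O(L^{1+\eps}/\gamma^2)$ data of index at most $L$ and $O(\ell^\eps(\ell/\gamma)^{2/3})$ data of index $\ell$, then the set is thin.
\end{lem}
\begin{proof}
Sum over $\gamma$, using $\min(\ell/\gamma,\ \ell^{2/3}\gamma^{1/3})\leq\ell^{3/4}$.
\end{proof}

\subsection{$\CC^*$-surfaces}
By \cite[section~4]{Su} a non-toric $\CC^*$-surface $X$ has one of the following multidivisors on $\PP^1$, where the $a_i$ with $i\geq1$ are not integers.
\begin{itemize}
\item[(I)] $\{a_-,a_+\}\otimes P_0+\sum_{i=1}^r\{a_i\}\otimes P_i$ with $r\in\{2,3\}$ and two elliptic fixed points.
\item[(II)] $\sum_{i=1}^3\{a_i\}\otimes P_i$ with one elliptic fixed point.
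\end{itemize}
Let $m_i,m_\pm$ be the denominators. In (I) the fixed curves $E_\pm$ over the elliptic points have type $(m_\pm,m_1,\ldots,m_r)$ and square $-s_\pm$, where $s_\pm=\pm(a_\pm+\sum a_i)$. In (II) there is only $E_+$, with $a_+=0$. The positions of the $P_i$ do not affect the class.

\begin{prop}\label{prop:cstar}
The non-toric $\CC^*$-surfaces outside \textup{(D1)} form a thin set.
\end{prop}
\begin{proof}
If $r=2$ and $m_1=m_2=2$, then $X=X(1/s_+,1/s_-,0)$, and lemma~\ref{lem:small} applies. The case $r=2$, $m_\pm=1$ is treated in step~2.

\emph{Step 1.} In all other cases either all denominators are at most $5$, or $m_1=m>5$ and the others are at most $2$. Then $m_1$ and $s_\pm$ leave boundedly many classes. By remark~\ref{rem:few} it suffices to consider $m>5$. We may assume that $E_+$ has type $(2,2,m)$, so $s_+=k/m$ with $k\mid\ell$.

In (II) the toric point with generators $(m,k)$, $(0,-1)$ gives $m\mid\ell(k+1)$. In (I), if also $E_-$ has type $(2,2,m)$, then $s_-=k'/m$ with $k'\mid\ell$. Here $a_+-a_-$ is an integer, so $m\mid k+k'$. Otherwise $m_+=2$ and $m_-=1$. The hyperbolic point then has index $w=2(s_++s_-)$, so $w\mid\ell$. By \eqref{eq:disc} the integer $2ms_-=wm-2k$ divides $\ell(m+2)$, and hence it divides $2\ell(w+k)$. In every case there are few choices.

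\emph{Step 2.} Let $r=2$ and $a_\pm\in\ZZ$. Write $a_i=p_i/m_i$ and $m_i=gr_i$ with coprime $r_1\geq r_2$. The integers $k_\pm=gr_1r_2s_\pm$ are prime to $r_1r_2$, and $gr_1r_2\mid k_++k_-$. By \eqref{eq:disc}
$$\lambda_\pm:=\ell a(E_\pm)=\ell(r_1+r_2)/k_\pm$$
are integers. Our datum is $(\ell,g,r_1,r_2,k_+,k_-)$, with $\gamma=\gcd(g,\lambda_+,\lambda_-)$.

Given the datum, $X$ is determined by $p_1$ modulo $m_1$. The value of $s_+$ fixes $p_1$ modulo $r_1$. The elliptic points are toric, with generators $(m_1,p_1+m_1a_\pm)$ and $(-m_2,p_2)$. Since $\ell K_X$ is Cartier, we get $\pm\lambda_\pm p_1\equiv\ell \pmod{m_1}$. So $\gamma\mid\ell$, and there are at most $\gamma$ values of $p_1$.

Put $\ell'=\ell/\gamma$ and $c=\gcd(k_+,k_-)$. As $k_\pm\mid\ell'(r_1+r_2)$, the two numbers $k_\pm/c$ can be written as $f_1y_1\geq f_2y_2$ with $f_1f_2\mid\ell'$ and
\begin{equation}\label{eq:system}
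r_1+r_2=\alpha y_1y_2,\qquad f_1y_1+f_2y_2=\beta r_1r_2
\end{equation}
for positive integers $\alpha,\beta$. Moreover $c\mid\alpha\ell'/f_1f_2$ and $g\mid c\beta$. So $\ell$ and a solution of \eqref{eq:system} leave few data. Multiplying $\alpha y_1y_2\leq2r_1$ by $\beta r_1r_2\leq 2f_1y_1$ gives $\alpha\beta r_2y_2\leq4f_1$. With $t=\alpha\beta r_2y_2-f_1$ we have
\begin{equation}\label{eq:t}
ty_1=f_2y_2+\beta r_2^2 .
\end{equation}

The integer $\alpha\beta r_2y_2\cdot\ell/f_1$ is at most $4\ell$. It is divisible by $\gamma^2$, since $\gamma\mid c\beta$. Each value of it leaves few choices of $\alpha,\beta,r_2,y_2,f_2,\ell/f_1$. Then \eqref{eq:t} leaves few choices of $t,y_1$, and these determine $f_1$ and $r_1$. This is the first bound required in lemma~\ref{lem:thin}.

For the second bound fix $\ell,\gamma,f_1,f_2$. We claim that the value of any one of
$$t,\qquad y_1y_2,\qquad \alpha\beta r_2,\qquad \alpha\beta y_2$$
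leaves few solutions. For $t$ we factor $t+f_1$ and use \eqref{eq:t}. For $y_1y_2$ we use \eqref{eq:system}. For the last two, \eqref{eq:t} shows that $t$ divides both $f_1f_2+\alpha\beta^2r_2^3$ and $\alpha^2\beta^2f_2y_2^3+\beta f_1^2$. Finally,
$$t\cdot y_1y_2\cdot\alpha\beta\min(r_2,y_2)\leq f_2y_2\cdot\alpha\beta r_2y_2+(\alpha\beta r_2y_2)^2\leq 32\ell'^2 .$$
So one of the four numbers is $O(\ell'^{2/3})$.
\end{proof}

\subsection{Surfaces with a nodal curve}

\begin{prop}\label{prop:nodal}
Outside a thin set, a surface $X$ with an irreducible cycle $D$ is of the form $X(b_0,b_\infty,b)$.
\end{prop}
\begin{proof}
\emph{Step 1.} If the node is a singular point, we perform a hunt step with any curve $E$ of $\tilde X$ over it. If $R=D$, then $E$ becomes an irreducible cycle on $X_1$ with the same complement, and we repeat. The Picard number of the minimal resolution drops, so we end with a pair $(X',D')$ of one of the following kinds.
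\begin{enumerate}
\item $X'$ is smooth along $D'$.
\item The hunt step gives a fibration with fibre $D'$.
\item It gives a fibration with sections $E$ and $D'$, or it contracts a curve $R\neq D'$.
\end{enumerate}
In (2) the curve $E$ is a bisection, and $D$ is a divisor over the fibre $D'$. So the extraction of $E$ from $X$ is fibred as well, and lemma~\ref{lem:bisection} applies. In (3) the pair $(X,D)$ has a toric model with two feathers. For the fibration this follows from lemma~\ref{lem:sections}(2), applied at both nodes, and (C). For the contraction, $R$ is a feather over a surface with a cycle of two components, and lemma~\ref{lem:cycle} applies.

\emph{Step 2.} In case (1) the surface $X'$ is Gorenstein of degree $d\leq9$, and the pairs $(X',D')$ are bounded. If $X\neq X'$, then $D$ is monomial at the node, with coprime weights $\alpha\geq\beta$. On $\tilde X$ the curve $D'$ has square $d-3-\lceil\alpha/\beta\rceil\leq-2$, so $\alpha>(d-2)\beta$. On the extraction of $D$ it has type $(\alpha,\beta)$ and square $-Q/\alpha\beta$, where
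$$Q=(\alpha+\beta)^2-d\alpha\beta=\alpha\bigl(\alpha-(d-2)\beta\bigr)+\beta^2 .$$
Hence $a(D')=(\alpha+\beta)/Q$. Since $\gcd(Q,\alpha+\beta)$ divides $d$, we get $Q\mid d\ell$. Now $\beta\leq\sqrt Q$, and $Q,\beta$ leave at most two values of $\alpha$. This gives $O(\ell^{1/2+\eps})$ classes of index $\ell$. Also one of $\alpha$ and $\alpha-(d-2)\beta$ is at most $\sqrt Q$, which gives $O(L)$ classes up to $L$.

\emph{Step 3.} Consider a toric model with feathers of lengths $n_i$ on rays $u_i$, and let $v$ be the ray of $D$. As in case 3e) the three angles between these rays are less than $\pi$. So we may assume that
$$\delta_1=\det(v,u_1),\qquad m=\det(u_1,u_2),\qquad \delta_2=\det(u_2,v)$$
are positive. By \eqref{eq:shear} the node of $D$ has generators $v_i=v+n_i\delta_iu_i$. Its order is
$$Q=\Pi-w_1-w_2>0,\qquad\text{where }\ \Pi=n_1n_2\delta_1\delta_2m,\quad w_i=n_i\delta_i^2 .$$

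Consider the ruling with sections $\pm u_2$. The fibre containing the second feather is a chain with self-intersections $-1,-2,\ldots,-2,-1$. Contracting it from the other end gives another toric model, with rays $v$, $u_1+n_2mu_2$ and $-u_2$, cf.~\cite{GHK}. This replaces $\delta_1$ by $n_2m\delta_2-\delta_1$ and keeps $\delta_2$. As for Markov's equation, we choose a model with $\delta_1+\delta_2$ minimal. Then $w_1,w_2\leq\Pi/2$. The integer $\Pi^2/w_1w_2=n_1n_2m^2$ exceeds $4$, because $Q>0$. From $(\Pi-2w_1)(\Pi-2w_2)\geq0$ we now get $w_1+w_2\leq\frac9{10}\Pi$.

Let $\varphi$ be the integral linear form with $\varphi(v_1)=\varphi(v_2)=\ell$. Put $h=-\varphi(v)=\ell(w_1+w_2)/Q$ and $h_i=\varphi(u_i)$. Using $mv+\delta_2u_1+\delta_1u_2=0$ we find
\begin{equation}\label{eq:nodal}
0<h\leq9\ell,\qquad n_i\delta_ih_i=\ell+h,\qquad mh=\delta_2h_1+\delta_1h_2 .
\end{equation}
Our datum is $(\ell,h,h_1,h_2,\delta_1,\delta_2)$, with $\gamma=\gcd(\delta_1,\delta_2,h)$. It determines $m,n_1,n_2$. In coordinates with $v=(1,0)$ and $u_1=(j,\delta_1)$, the surface only depends on the datum and on $j$ modulo $\delta_1$. We have $\delta_2j\equiv-m$ and $hj\equiv-h_1$ modulo $\delta_1$, which leaves at most $\gamma$ values of $j$. We also see that $\gamma\mid h_1$, so $\gamma^2\mid\ell+h$ and $\gamma\mid\ell$. By \eqref{eq:nodal} each value of $\ell+h$ leaves few choices of $\delta_i,h_i$, and then of $h$. This is the first bound required in lemma~\ref{lem:thin}.

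\emph{Step 4.} For fixed $\ell$ it remains to count the values of $h$. Put $z=\gcd(\delta_1,\delta_2)\gcd(h_1,h_2)$, and let $\delta_i',h_i'$ be the quotients by the respective greatest common divisors. With $\alpha=\gcd(\delta_1',h_2')$ and $\beta=\gcd(\delta_2',h_1')$ we can write
$$\delta_1h_2=z\alpha^2x,\qquad\delta_2h_1=z\beta^2y,\qquad\lcm(\delta_1h_1,\delta_2h_2)=z\alpha\beta xy .$$
The number $g=\gcd(z,h)$ satisfies $\gamma\mid g\mid\ell$. We fix it and put $\ell'=\ell/g$, $h'=h/g$. By \eqref{eq:nodal} there are positive integers $\kappa,m'$ with
$$\kappa\alpha\beta xy=\ell'+h'\leq10\ell',\qquad m'h'=\alpha^2x+\beta^2y .$$
By symmetry let $\alpha^2x\geq\beta^2y$. The value of $m'\beta y$ leaves few solutions, because $\alpha x\mid m'\ell'+\beta^2y$. So does the value of $M=\kappa\beta xy$, because $h'\mid x\ell'^2+M^2\beta^2y$. Since
$$h'\cdot m'\beta y\cdot M\leq2\kappa(\alpha\beta xy)^2\leq200\ell'^2,$$
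one of the three factors is $O(\ell'^{2/3})$. This is the second bound.
\end{proof}

\subsection{The three series}
We divide each series into \emph{blocks}, and give every block a \emph{size} $\nu\geq1$. We shall arrange that there are $O(Z^{1+\eps})$ blocks of size at most $Z$, that the indices in a block are at least $\nu/4$, and that a block has
\begin{equation}\label{eq:block}
cL^2+O(L^{1+\eps}/\nu)
\end{equation}
members of index at most $L$, uniformly for $L\geq\nu/5$. Here $c$ depends on the block. Taking $L=\nu/5$ shows $c=O(\nu^{-2+\eps})$. So $\sum c$ converges, and the blocks with $\nu>5L$ contribute $O(L^{-1+\eps})$ to this sum. Hence the whole series has $(\sum c)L^2+O(L^{1+\eps})$ members of index at most $L$.

We start with the toric surfaces. For a triple $w=(w_0,w_1,w_2)$ of pairwise coprime positive integers with sum $h$ put
$$d_i=\gcd(w_i,h),\qquad k_w=\frac h{d_0d_1d_2},\qquad \ell_w=\frac{w_0w_1w_2}{d_0d_1d_2}.$$
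For a prime $p$ let $\theta_p=0$ if $p\mid w_0w_1w_2$, and $\theta_p=1/(1+\operatorname{ord}_pk_w)$ otherwise. We write $\tau$ for the number of divisors.

\begin{prop}\label{prop:toric}
The index of a toric surface with weights $w$ is a multiple of $\ell_w$. The number of such surfaces of index $j\ell_w$, with their three rays numbered, is
\begin{equation}\label{eq:toric}
\tau(k_w)\,j\prod_{p\mid j}\Bigl(1-\frac{1+\theta_p}p\Bigr).
\end{equation}
There are $c_2L^2+O(L^{1+\eps})$ toric surfaces $X$ of index at most $L$, where
$$c_2=\frac1{12}\sum_w\frac{\tau(k_w)}{\ell_w^2}\prod_p\Bigl(1-\frac{1+\theta_p}{p^2}\Bigr).$$
\end{prop}
\begin{proof}
As in \cite{Co}, the surfaces correspond to the overlattices $N$ of $N_0=\ZZ^3/\ZZ w$ in which the three generators $v_i$ stay primitive. In particular $N/N_0$ is cyclic. Let $\varphi_i$ be the linear form with value $1$ on the two generators other than $v_i$. Then $\varphi_i(v_i)=1-h/w_i$, so $N_0$ has index $\ell_w$.

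Let $N_1\supset N_0$ be dual to the span of the $\ell_w\varphi_i$. By minimality of $\ell_w$ the group $N_1/N_0$ is cyclic. The determinants of pairs of the $\varphi_i$ are $\pm w_ih/w_0w_1w_2$, so its order is $k_w\ell_w$. The index of $N$ is $j\ell_w$, where $j$ is minimal with $jN\subset N_1$.

We count prime by prime. The cyclic overlattices of $N_0\otimes\ZZ_p$ form a $(p+1)$-regular tree. The edges at its root are the lines in $N_0/pN_0$. Primitivity forbids the lines of the $v_i$, of which there are two if $p\mid w_0w_1w_2$ and three otherwise. The number $\operatorname{ord}_pj$ is the distance of $N$ from the path between $N_0$ and $N_1$. The first edge of this path is the common kernel of the $\ell_w\varphi_i$ modulo $p$. It is forbidden exactly if $p\mid\ell_w$, and then $p\nmid k_w$.

So the allowed part of the path has $b+1$ vertices, where $b=\operatorname{ord}_pk_w$. It is left by $(b+1)(p-1-\theta_p)$ allowed edges. Each of them leads to $p^{i-1}$ vertices at distance $i\geq 1$. This proves \eqref{eq:toric}. Expanding the product over the squarefree divisors of $j$, the sum of \eqref{eq:toric} over $j\leq J$ becomes
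$$\tfrac12\tau(k_w)J^2\prod_p\bigl(1-(1+\theta_p)p^{-2}\bigr)+O(\tau(k_w)J^{1+\eps}).$$

We take one block of size $\ell_w$ for each $w$. If $w_0$ is the largest weight, then $h\leq3w_0$ gives $k_ww_1w_2\leq3\ell_w$. In particular \eqref{eq:block} holds. The triple is determined by $k_w,w_1,w_2$ and the $d_i$, where $d_0\mid w_1+w_2$. So there are $O(Z^{1+\eps})$ blocks of size at most $Z$.

It remains to divide by $6$. If the fan has a non-trivial symmetry $g$, then $w=(1,1,n)$ up to order, with $n\mid2\ell$. The order $\mu$ of $N/N_0$ divides $k_w\ell$, and $N$ corresponds to a zero of the quadratic form $\det(x,gx)$ in $\PP^1(\ZZ/\mu)$. This form has discriminant $4$ or $-3$. Hence there are few symmetric fans of each index.
\end{proof}

\begin{prop}\label{prop:series}
Each of the cases \textup{(D1)--(D4)} and \textup{(F)} contains $cL^2+O(L^{1+\eps})$ surfaces of index at most $L$, with a constant $c>0$ depending on the case.
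\end{prop}
\begin{proof}
We cut each block into $O(\nu^\eps)$ pieces with the following properties. The members of a piece are the points $(x,y)$ of a translate of $\ZZ^2$ which lie in a subcone of $\{|y|\leq x\}$ and satisfy certain divisibility and coprimality conditions. The index is $\sigma x$ with a constant $\sigma\geq\nu/4$. The moduli in the conditions will be polynomial in $\nu$, so M\"obius inversion turns the conditions into a signed sum of $O(\nu^\eps)$ cosets of sublattices. In a triangle of diameter $O(L/\nu)$, the number of points of such a coset is the area divided by the covolume, up to $O(L/\nu)$. This gives \eqref{eq:block}.

By lemma~\ref{lem:small} we may admit the value $1$ for $q_0,q_\infty,q$. In (D1) and (D2) we count ordered pairs of slopes and halve the result. The pairs with $b_0=b_\infty$ are thin by the argument of that lemma.

\emph{Case (D1).} A block is given by $(p_0,p_\infty)=(g\alpha,g\beta)$ with coprime $\alpha,\beta$, and $\nu=g\alpha\beta$. Put $\Delta=\beta q_0+\alpha q_\infty$ and $d=\gcd(\alpha+\beta,q_\infty-q_0)$. The linear form with value $1$ on both generators of the toric point is
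$$\varphi=\Bigl(\frac{\alpha+\beta}\Delta,\ \frac{q_\infty-q_0}{g\Delta}\Bigr).$$
As $\Delta$ is prime to $\alpha\beta$, the form $\nu x\varphi$ is integral if and only if $\Delta$ divides $xg(\alpha+\beta)$ and $x(q_\infty-q_0)$. Now $\Delta=(\alpha+\beta)q_0+\alpha(q_\infty-q_0)$ and $\gcd(g,q_0)=1$. So the least such $x$ is $\Delta/d$. The index is $2\nu x$ if $\nu$ is even and $x$ is odd, and $\nu x$ otherwise. We put $y=(q_\infty-q_0)/d$. A piece is given by $d$ and the parity of $x$.

\emph{Cases (D2)--(D4).} In (D2) a block is given by $b$, and $\nu=m^2$. We take $(x,y)=(e,b_\infty)$. The number $\gcd(2m,em+2r)$ divides $4$ and only depends on the parity of $e$. In (D3) and (D4) a block is given by $p_0$, with $\nu=p_0$ and $(x,y)=(p_0e,b_\infty)$. In all three cases a piece is given by the parity of $x$.

\emph{Case (F).} A block is given by $(p,n,u_2)$, and $\nu=\lcm(p,nu_2)$. Its members are determined by $p'$ and $u_1$, through $\delta=(p+p')/nu_2$ and $q=(\delta-pu_1)/u_2$. The condition $q>0$ reads $u_1<(p+p')/pnu_2$. We replace it by $u_1<p'/pnu_2$. This loses at most one member for each $(p,p',n,u_2)$, hence few of each index.

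A piece is given by $g=\gcd(p,p')$ and the parity of $pp'/g$. Put $\lambda=\lcm(g,nu_2)$ and $(x,y)=(p'/\lambda,u_1)$. Then $x\in-p/\lambda+\ZZ$ and $0<y<x\lambda/pnu_2\leq x$. The constant $\sigma$ is $p\lambda/g$ or twice this number, so $\sigma\geq\nu$.

In each case the number of blocks of size at most $Z$ is $O(Z^{1+\eps})$. The block with the smallest parameters has positive density, so $c>0$.
\end{proof}

\subsection{Collecting the results}
The \emph{torus rank} of a class is the largest dimension of a torus acting effectively on one of its members.

\begin{thm}\label{thm:main}
For complex log del Pezzo surfaces of Picard number $1$ and every $\eps>0$ the following holds.
\begin{enumerate}
\item The toric surfaces, the dihedral series and the feathered series represent pairwise different classes. Apart from these there are only $O(\ell^{3/4+\eps})$ classes of index $\ell$, and $O(L^{1+\eps})$ classes of index at most $L$.
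\item The same bounds hold for the classes of $\CC^*$-surfaces which contain neither a toric surface nor a member $X(b_0,b_\infty,0)$ of \textup{(D1)}.
\item For $i=0,1,2$ there is a constant $c_i>0$ such that the number of classes of torus rank $i$ and index at most $L$ is
$$c_iL^2+O(L^{1+\eps}).$$
\item The number of all classes of index $\ell$ is at least $\ell-1$ and at most $O(\ell^{1+\eps})$. In particular, the error term for the total number of classes of index at most $L$ cannot be $o(L)$ for real $L\to\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (2) is proposition~\ref{prop:cstar}. The first claim of (1) is proposition~\ref{prop:index}. For the second we go through theorem~\ref{thm:structure}. Case (a) is settled by (2). Case (b) reduces to (a) and (c) by lemma~\ref{lem:cycle} and proposition~\ref{prop:nodal}. Case (c) with $m=1$ is contained in (a). The rest of (c), and (d), are covered by lemma~\ref{lem:small}.

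Up to thin sets, the classes of torus rank $1$ are therefore those of (D1), and the classes of torus rank $0$ are those of (D2)--(D4) and (F). So (3) follows from propositions~\ref{prop:toric} and~\ref{prop:series}. Taking differences in (3) gives the upper bound in (4). For the lower bound take $X(j,2\ell-j,0)$ with $2\leq j\leq\ell$.
\end{proof}

\begin{exmp}
The weights with $\ell_w=1$ are $(1,1,1)$, $(1,1,2)$ and $(1,2,3)$, with $k_w=3,2,1$. Formula \eqref{eq:toric} gives $2+2+1$ surfaces, the five Gorenstein ones. The members of (D1) of index at most $3$ include $X(2,2,0)$, $X(3,3,0)$ and $X(2,4,0)$. In the tables of \cite{Su} these are the surfaces with singularities $K_12D_4$, $A_1(2)2D_5$ and $A_1(2)D_4D_6$.
\end{exmp}

\begin{rem}
In the lists of \cite{HHHS} the richest non-toric case is that of $\CC^*$-surfaces with only cyclic singularities. By part (2) this is an effect of small indices: asymptotically almost all non-toric classes have at least two non-cyclic points.

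If $\ell$ is even and squarefree, it does not occur in (D2)--(D4) or (F). Along these indices the proportion of classes with a torus action tends to $1$, although by (3) it stays below $1$ on average.
\end{rem}

\begin{rem}
We do not know the best exponent in place of $3/4$ in part (1). It is at least $1/2$. Indeed, for odd $m>1$ the surfaces $X(0,1,r/m)$ have index $m^2$ and pairwise different singularities. They have four singular points, all cyclic, so they lie outside the three series.
\end{rem}

\end{document}
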